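\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\Tm}{\mathcal{T}}
\newcommand{\El}{\mathbb{E}}
\newcommand{\wto}{\rightharpoonup}

\title[Damage evolution as limit of growing microfractures]
{Damage evolution as limit of growing microfractures\\ in anti-plane linearized elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
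\maketitle

\begin{center}
\begin{minipage}{12cm}
\small
\noindent{\bf Abstract.} We characterize the limits of quasistatic Griffith evolutions, defined up to a vanishing error in the energy, in a material with periodic brittle inclusions whose toughness is of the order of the period. They are exactly the solutions of a local damage model with a convex elastic domain and maximal dissipation. Stress, strain and dissipated energy are continuous in time. The model is necessarily multivalued: for an array of flat fissures under a monotone load, the response can converge along a sequence of periods $\e\to0$ only if $\log_2\e$ converges modulo one, and no limit response is the one given by the $\Gamma$-limit of the energies.
\end{minipage}
\end{center}

\bigskip

\section{Introduction}

Damage mechanics describes the loss of stiffness of a solid through internal variables, which stand for a population of growing microscopic cracks. In this paper we derive such a description from Griffith's theory. The material is the one introduced by Scardia in \cite{S}: an unbreakable elastic matrix with a periodic array of brittle inclusions, in anti-plane shear.

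Let $\Omega\subset\R^n$, $n\ge2$, let $Q:=(0,1)^n$, and let $D$ be a subset of $Q_\delta:=(\delta,1-\delta)^n$. Cracks are confined to $\e(D+\Z^n)$, and a displacement $u$ which jumps across a crack $K$ has energy
\begin{equation}\label{energy}
\int_\Omega|\nabla u|^2dx+\e\,\Hn(K).
\end{equation}
This is the critical regime of \cite{S}, in which the two terms compete. It is proved there that \eqref{energy} $\Gamma$-converges to $\int_\Omega f_{hom}(\nabla u)\,dx$, with $f_{hom}$ convex. The limit material is weaker than the original one, but it is still elastic and has no memory. To obtain irreversibility one has to pass to the limit in the quasistatic evolutions associated with \eqref{energy}, in the sense of Francfort and Marigo \cite{FM,FL,DFT}. We do this in every dimension, for an arbitrary Borel set $D$, and with no assumption on the shape of the cracks or on how they vary from cell to cell.

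In the limit model the state of a material point is a triple $z=(A,d,W)$. Here $A$ is the stiffness matrix, $d$ is the crack area per unit volume, and $W(\xi)$ is the least energy needed to reach the strain $\xi$ when further cracking is allowed. The admissible transitions are the limits of those produced by increasing periodic cracks, and they depend only on $D$. Each state has an elastic domain
\[
\El(z):=\{A\xi:\ W(\xi)=A\xi\cdot\xi\},
\]
which turns out to be convex. Writing $B:=A^{-1}$ for the compliance and $\sigma$ for the stress, the limit evolutions satisfy
\begin{equation}\label{model}
\operatorname{div}\sigma=0,\quad \nabla u=B\sigma,\quad \sigma\in\El(z),\quad \dot B\ge0,\quad
\dot d=\dot B\sigma\cdot\sigma=\max_{\tau\in\El(z)}\dot B\tau\cdot\tau .
\end{equation}
The last relation is the principle of maximal dissipation, which is a postulate in engineering models of damage such as \cite{SJ}.

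Our first result is that the microscopic evolutions converge, up to subsequences, to solutions of this model (Theorems \ref{compact} and \ref{flow}). Conversely, every solution is a limit of microscopic evolutions, if a vanishing error in the energy is allowed (Theorem \ref{recovery}). Microscopic cracks may appear abruptly, but in the limit the stress, the strain and the dissipated energy are continuous in time (Theorem \ref{regular}). Moreover, the cracks need not be globally minimal: it is enough that they are stable in regions containing a diverging number of cells (Theorem \ref{local}).

The limit model does not assign a unique response to a given load. Our second result shows that no model can do so. We take a cube made of $L^n$ cells, each with one small flat fissure, and we impose a relative displacement $t$ between two opposite faces. Let $\sigma_L(t)$ be the resulting force in any exact quasistatic evolution. Then
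\begin{equation}\label{log}
\sigma_{L_j}\ \text{converges pointwise}\quad\Longrightarrow\quad \log_2L_j\ \text{converges in }\R/\Z
\end{equation}
(Theorem \ref{size}). Thus one periodic material in one monotone test has a continuum of macroscopic responses, and no sample is large enough to be representative. None of these responses is the one predicted by $f_{hom}$.

The static result of \cite{S} has been extended to non-interpenetration \cite{S2} and to composites with soft or weak inclusions \cite{BLZ,PSZ}. For evolutions, Giacomini and Ponsiglione \cite{GP} proved that homogenization and crack growth commute when the toughness is bounded below, a case in which no damage appears. We take from them the idea of studying the $\Gamma$-limit of the energy in which the existing crack is free of charge. Damage laws have been obtained from microcracks by formal expansions \cite{Da}, and rigorously from defects of parametrized shape, with a discrete gradient penalizing oscillations between cells \cite{HK}. Relaxed evolutions for mixtures of a sound and a weak phase are studied in \cite{FG,GL}. Examples where homogenization and evolution do not commute are given in \cite{BCGS}, for one-dimensional damage, and in \cite{Ba}, for a macroscopic crack among soft inclusions. The mechanism behind \eqref{log} is the repeated halving of the distance between cracks, which is familiar from one-dimensional models of thin films \cite{LBMM}. Here it has to be proved for the full problem, with arbitrary cracks.

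The scalar setting is used in an essential way, through the convexity of $W$, and we do not treat vectorial elasticity. As with $G$-closures, the set of admissible transitions is characterized by periodic cell problems but is not computed explicitly.

In Section 2 we define the microscopic and macroscopic evolutions. Section 3 deals with the homogenization of a given sequence of cracks, Section 4 with the limit model, and Section 5 with the convergence of the evolutions. In Section 6 we prove \eqref{log}. The Appendix concerns local stability.

\section{Notation and formulation of the problem}

Let $\Omega$ be a bounded connected open set with Lipschitz boundary, and let $\partial_D\Omega\neq\emptyset$ be relatively open in $\partial\Omega$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(\Omega;\R^n)$. The space $SBV^2(U)$ consists of the functions $v\in SBV(U)$ with approximate gradient $\nabla v\in L^2$ and with jump set $S_v$ of finite $\Hn$-measure.

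Fix $0<\delta<1/2$ and a Borel set $D\subset Q_\delta$. For $\mathbf i\in\Z^n$ we call $\e(\mathbf i+Q)$ a \emph{cell} and $\e(\mathbf i+\overline Q_\delta)$ its \emph{inclusion}. Let $D^\e$ be the union of the sets $\e(\mathbf i+D)$ over the cells contained in $\Omega$, and let the \emph{matrix} $M^\e$ be $\Omega$ minus the inclusions of these cells. A \emph{crack} is a rectifiable Borel subset of $D^\e$ of finite measure. Relations between cracks are understood up to $\Hn$-null sets. We set $X^\e:=\{v\in SBV^2(\Omega):S_v\subset D^\e\}$.

For $v\in X^\e$, let $T^\e v\in H^1(\Omega)$ be equal to $v$ in $M^\e$ and harmonic in each inclusion. By the extension theorem in $Q\setminus\overline Q_\delta$ and scaling, there is $\lambda=\lambda(n,\delta)\in(0,1]$ such that
\begin{equation}\label{ext}
\lambda\int_{Q'}|\nabla T^\e v|^2dx\le\int_{Q'}|\nabla v|^2dx\qquad\text{for every cell }Q'\subset\Omega .
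\end{equation}
For a crack $K$, an open set $U\subset\Omega$, and $\alpha\in(0,+\infty]$, consider
\begin{equation}\label{J}
\int_U|\nabla v|^2dx+\alpha\,\Hn(U\cap S_v\setminus K),\qquad v\in SBV^2(U),\ S_v\subset D^\e,
\end{equation}
with $\infty\cdot0=0$, and with value $+\infty$ for all other $v$. We denote this functional by $\F^\e_K(v,U)$ if $\alpha=\e$, and by $\G^\e_K(v,U)$ if $\alpha=+\infty$. In the first one the crack can grow, while in the second it is frozen. We omit $U$ when $U=\Omega$.

The boundary displacement is $g\in W^{1,1}(0,T;H^1(\Omega))$, with $g(0)=0$.

\begin{defn}\label{micro}
Let $\eta\ge0$. An \emph{$\eta$-evolution} at scale $\e$ consists of cracks $K(t)$ and functions $u(t)\in X^\e$, $t\in[0,T]$, with $S_{u(t)}\subset K(t)$, $u(t)=g(t)$ on $\partial_D\Omega$, and $t\mapsto\nabla u(t)$ measurable, such that
\begin{itemize}
\item[(a)] $K(s)\subset K(t)$ for $s\le t$;
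\item[(b)] $\|\nabla u(t)\|^2\le\F^\e_{K(t)}(v)+\eta$ for every $t$ and every $v\in X^\e$ with $v=g(t)$ on $\partial_D\Omega$;
\item[(c)] $\|\nabla u(t)\|^2+\e\Hn(K(t))\le2\int_0^t\langle\nabla u,\nabla\dot g\rangle\,ds+\eta$ for every $t$.
\end{itemize}
\end{defn}

The usual quasistatic evolutions starting from the sound state are $0$-evolutions, and we call $0$-evolutions \emph{exact}.

For $\eta>0$, evolutions exist for every $D$. Take a partition $0=t_0<\dots<t_k=T$ and set $u_0:=0$, $K_0:=\emptyset$. Let $u_i$ minimize $\F^\e_{K_{i-1}}$ with datum $g(t_i)$ up to an error $\eta/2k$, and let $K_i:=K_{i-1}\cup S_{u_i}$. Define
\begin{equation}\label{interp}
K(t):=K_i,\qquad u(t):=u_i+g(t)-g(t_i),\qquad\text{where $t_i$ is the last node with }t_i\le t .
\end{equation}
Between two nodes the change of energy equals the work, and at a node the energy increases by at most $\eta/2k$. This gives (c). By the continuity of $g$, (b) holds if the partition is fine enough.

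We now describe the macroscopic states. A \emph{periodic crack} is a rectifiable Borel set $K\subset D+\Z^n$ of locally finite measure which is $m\Z^n$-periodic for some integer $m\ge1$. We put $d_K:=m^{-n}\Hn(K\cap mQ)$ and
\begin{align}
A_K\xi\cdot\xi&:=\inf\Big\{\frac1{m^n}\int_{mQ}|\xi+\nabla w|^2dy:\ S_w\subset K\Big\},\nonumber\\
W_K(\xi)&:=\inf\Big\{\frac1{m^n}\Big(\int_{mQ}|\xi+\nabla w|^2dy+\Hn(mQ\cap S_w\setminus K)\Big):\ S_w\subset D+\Z^n\Big\}.\label{WK}
\end{align}
Both infima run over all periods $m$ of $K$ and all $m\Z^n$-periodic $w\in SBV^2_{loc}(\R^n)$. The first one is a squared distance from a linear space, so it defines a symmetric matrix $A_K$. Clearly
\begin{equation}\label{WK2}
W_K(\xi)=\inf\{A_{K'}\xi\cdot\xi+d_{K'}-d_K:\ K'\supset K\text{ periodic crack}\}.
\end{equation}
We shall see that $W_K$ is convex and that $W_\emptyset=f_{hom}$. Let $z_K:=(A_K,d_K,W_K)$, and let
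\[
\Ch_k:=\text{closure of }\{(z_{K_1},\dots,z_{K_k}):\ K_1\subset\dots\subset K_k\text{ periodic cracks}\},
\]
where the functions $W$ converge locally uniformly.

\begin{defn}\label{macro}
A \emph{damage evolution} consists of functions $u(t)\in H^1(\Omega)$ and measurable fields $z(t)=(A(t),d(t),W(t)):\Omega\to\Ch_1$ with $d(t)\in L^1(\Omega)$, $t\in[0,T]$, with the following properties, where $\sigma(t):=A(t)\nabla u(t)$.
\begin{itemize}
\item[(D1)] \emph{Irreversibility:} if $t_1\le\dots\le t_k$, then $(z(t_1),\dots,z(t_k))\in\Ch_k$ a.e.\ in $\Omega$.
\item[(D2)] \emph{Equilibrium:} $u(t)=g(t)$ on $\partial_D\Omega$, and $\langle\sigma(t),\nabla\psi\rangle=0$ for all $\psi\in H^1(\Omega)$ vanishing on $\partial_D\Omega$.
\item[(D3)] \emph{Stress constraint:} $\sigma(t)\in\El(z(t))$ a.e.\ in $\Omega$.
\item[(D4)] \emph{Energy balance:} $\E(t):=\langle\sigma(t),\nabla u(t)\rangle+\int_\Omega d(t)\,dx=2\int_0^t\langle\sigma,\nabla\dot g\rangle\,ds$.
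\end{itemize}
\end{defn}

The measurability of $\sigma$ in time follows from (D1)--(D3), see Lemma \ref{lower}.

\section{Given cracks: effective states}

\subsection{Integral representation}
The energy does not control the displacement of a detached fragment, so we use a convergence which only sees the matrix. We say that $v^\e\to v$ \emph{in the matrix of $U$} if $\int_{U\cap M^\e}|v^\e-v|^2dx\to0$. The next result is proved by the localization method, as in \cite[Section 5]{S}.

\begin{thm}\label{gamma}
Let $\e\to0$ be a sequence, and let $\J^\e$ be the functionals \eqref{J} corresponding to arbitrary cracks $K^\e$ and constants $\alpha_\e\in(0,+\infty]$. There exist a subsequence and a Carath\'eodory function $f$, convex in $\xi$ and with $\lambda|\xi|^2\le f(x,\xi)\le|\xi|^2$, such that for every open $U\subset\Omega$ and every $v\in H^1(U)$:
\begin{itemize}
\item[(i)] if $v^\e\to v$ in the matrix of $U$, then $\liminf_\e\J^\e(v^\e,U)\ge\int_Uf(x,\nabla v)\,dx$;
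\item[(ii)] there are $v^\e\to v$ in the matrix of $U$, with $v^\e-v$ compactly supported in $U$, such that $\J^\e(v^\e,U)\to\int_Uf(x,\nabla v)\,dx$.
\end{itemize}
\end{thm}

\begin{proof}
\emph{First step: fundamental estimate.} Let $\gamma>0$ and let $U'\subset\subset U''$ and $V$ be open subsets of $\Omega$. We claim that, for small $\e$ and for all $v,w$, there is a Lipschitz cut-off function $\varphi$ between $U'$ and $U''$ such that
\begin{equation}\label{fund}
\J^\e(\varphi v+(1-\varphi)w,U'\cup V)\le(1+\gamma)\big(\J^\e(v,U'')+\J^\e(w,V)\big)+C\int_{U''\cap V\cap M^\e}|v-w|^2dx,
\end{equation}
with $C$ independent of $\e,v,w$.

Let $\pi:\R\to\R$ be equal to $j+\frac12$ on $[j+\delta,j+1-\delta]$, $j\in\Z$, continuous, and affine in between. Set $\pi^\e(x):=(\e\pi(x_i/\e))_i$. The maps $\pi^\e$ are equi-Lipschitz, constant on each inclusion, and converge uniformly to the identity. Take $N>2/\gamma$ smooth cut-off functions between $U'$ and $U''$ with disjoint closed transition layers, and compose them with $\pi^\e$. For small $\e$ we obtain cut-off functions $\varphi_i$ with disjoint layers and with $\nabla\varphi_i=0$ a.e.\ outside $M^\e$. On the part $V_i$ of the $i$-th layer lying in $V$, the energy of $\varphi_iv+(1-\varphi_i)w$ is at most
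\[
2\J^\e(v,V_i)+2\J^\e(w,V_i)+C\int_{V_i\cap M^\e}|v-w|^2dx .
\]
Choosing the best $i$ gives \eqref{fund}.

\emph{Second step: representation.} For $w\in L^2(\Omega)$ let $\mathcal I^\e(w,U):=\inf\{\J^\e(v,U):v=w\text{ in }U\cap M^\e\}$. The lower and upper $\Gamma$-limits of $\mathcal I^\e$ in $L^2(\Omega)$ are those of $\J^\e$ for the convergence in the matrix. The functionals $\mathcal I^\e$ are local, increasing and superadditive in $U$, invariant under the addition of constants, and bounded by the Dirichlet integral. By \cite[Chapter 16]{DM} a subsequence has a $\overline\Gamma$-limit with the same properties, which is moreover lower semicontinuous and inner regular. It is subadditive by \eqref{fund}, hence a measure by the De Giorgi--Letta criterion. By \cite[Theorem 20.1]{DM} a functional with these properties equals $\int_Uf(x,\nabla v)\,dx$ on $H^1(U)$, with $f$ convex in $\xi$ and $0\le f\le|\xi|^2$. This gives (i).

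For (ii), take $U_0\subset\subset U'\subset\subset U''\subset\subset U$. Use \eqref{fund} to join a sequence which is optimal for the upper $\Gamma$-limit in $U''$ with $v$ itself in $V=U\setminus\overline U_0$. Then let $U_0\uparrow U$ and $\gamma\to0$ along a diagonal sequence.

Finally, if $v^\e\to v$ in the matrix with bounded energy, then \eqref{ext} and the Poincar\'e inequality in each cell give $T^\e v^\e\wto v$ in $H^1_{loc}(U)$. Hence $f\ge\lambda|\xi|^2$ by \eqref{ext}.
\end{proof}

We call $f$ the \emph{limit density} of $\J^\e$. By the Urysohn property of $\Gamma$-convergence, if $f$ does not depend on the subsequence, then (i) and (ii) hold for the whole sequence.

\begin{defn}
The cracks $K^\e$ \emph{generate} $(a,\mu,W)$ if $\G^\e_{K^\e}$ and $\F^\e_{K^\e}$ have limit densities $a$ and $W$, and $\e\Hn\llcorner K^\e\to\mu$ weakly$^*$ as measures on $\overline\Omega$. If $a(x,\xi)=A(x)\xi\cdot\xi$ we write $A$ in place of $a$. If in addition $\mu=d\,dx$, we say that $K^\e$ generate the field $z=(A,d,W)$.
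\end{defn}

\subsection{Approximation by periodic cracks}
Let $f^*(x,p):=\sup_\xi\{2p\cdot\xi-f(x,\xi)\}$, and let $(\cdot)_U$ denote the mean over $U$. All cubes have sides parallel to the axes. Given an open cube $U\subset\subset\Omega$, let $U^\e\supset U$ be cubes made of cells, with $|U^\e\setminus U|\to0$. Let $P^\e$ be the periodic crack obtained by repeating $\e^{-1}(K^\e\cap U^\e)$.

\begin{lem}\label{sandwich}
If $\F^\e_{K^\e}$ has limit density $W$, then for all $\xi,p\in\R^n$
\begin{equation}\label{sand}
2p\cdot\xi-(W^*(\cdot,p))_U\le\liminf_{\e\to0}W_{P^\e}(\xi)\le\limsup_{\e\to0}W_{P^\e}(\xi)\le(W(\cdot,\xi))_U .
\end{equation}
The same holds for $A_{P^\e}\xi\cdot\xi$ and the limit density of $\G^\e_{K^\e}$.
\end{lem}

\begin{proof}
For the upper bound, take the sequence given by (ii) for $v=\xi\cdot x$ in $U$. Extend $v^\e-v$ by zero to $U^\e$, and then periodically.

For the lower bound, let $w$ be optimal up to $\e$ for $W_{P^\e}(\xi)$. We may assume that its period is a multiple of the side of $\e^{-1}U^\e$. Let $v:=\xi\cdot x+\e w(x/\e)$, and apply $T^\e$ in all cells of $\R^n$. The mean of $\nabla T^\e v$ over a period is $\xi$. A period is a union of translates of $U^\e$. Choosing the best one and translating back, we find $v^\e$ with
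\[
\F^\e_{K^\e}(v^\e,U^\e)-2\int_{U^\e}p\cdot\nabla T^\e v^\e dx\le|U^\e|\big(W_{P^\e}(\xi)-2p\cdot\xi+\e\big).
\]
By \eqref{ext} the gradients of $T^\e v^\e$ are bounded in $L^2(U^\e)$. Up to constants and subsequences, $T^\e v^\e\wto\bar v$ in $H^1(U)$. By (i) the lower limit of the left-hand side is at least
\[
\int_U\big(W(x,\nabla\bar v)-2p\cdot\nabla\bar v\big)dx\ge-\int_UW^*(x,p)\,dx .
\]
The proof for $\G^\e_{K^\e}$ is identical.
\end{proof}

By convexity, $W(x,\xi)=\sup_{p\in\mathbb Q^n}\{2p\cdot\xi-W^*(x,p)\}$. So the two bounds in \eqref{sand} meet when $U$ shrinks to a Lebesgue point. We use this fact in the next two proofs.

\begin{lem}\label{periodic}
{\rm(1)} Let $K$ be a periodic crack, and let $K^\e=\e K\cap D^\e$ in an open set $V$. Then the limit densities are $A_K\xi\cdot\xi$ and $W_K(\xi)$ a.e.\ in $V$. In particular $W_K$ is convex and $\lambda|\xi|^2\le W_K(\xi)\le A_K\xi\cdot\xi\le|\xi|^2$.

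{\rm(2)} For each $h$, let $K^\e_h$ generate $z_h$. Assume that $z_h\to z$ a.e.\ and $d_h\to d$ in $L^1(\Omega)$. Then $K^\e_{h(\e)}$ generate $z$, provided $h(\e)\to\infty$ slowly enough.
\end{lem}

\begin{proof}
(1) For $U\subset\subset V$, take the side of $\e^{-1}U^\e$ to be a period of $K$. Then $P^\e=K$, and we shrink $U$ in \eqref{sand}.

(2) Restrict \eqref{sand} to rational $U,\xi,p$, with a fixed choice of $U^\e$. These are countably many inequalities, and their outer terms for $W_h$ converge to those for $W$ by dominated convergence. So, if $h(\e)$ is slow, $K^\e_{h(\e)}$ satisfies \eqref{sand} with the function $W$. A subsequence with limit density $W'$ also satisfies \eqref{sand} with $W'$. Comparing the lower bound for each function with the upper bound for the other, and shrinking $U$, we get $W'=W$. The same applies to $A$. The measures are handled by the metrizability of weak$^*$ convergence on bounded sets.
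\end{proof}

The density $f_{hom}$ of \cite{S} is the limit, for large cubes, of the problems \eqref{WK} with $K=\emptyset$ and zero boundary values. Periodic extension gives $W_\emptyset\le f_{hom}$, while (1) and (ii) give the opposite inequality.

The next theorem is the analogue, for nested cracks, of the local character of $G$-closures (see \cite{BB} and the references therein).

\begin{thm}[Locality]\label{chains}
{\rm(1)} Let $K_1^\e\subset\dots\subset K^\e_k$ generate $(a_i,\mu_i,W_i)$, and let $d_i$ be the density of the absolutely continuous part of $\mu_i$. Then $a_i(x,\xi)=A_i(x)\xi\cdot\xi$, and the fields $z_i:=(A_i,d_i,W_i)$ satisfy $(z_1,\dots,z_k)\in\Ch_k$ a.e.

{\rm(2)} Every measurable field $(z_1,\dots,z_k):\Omega\to\Ch_k$ with $d_k\in L^1(\Omega)$ is generated by nested cracks.
\end{thm}

\begin{proof}
(1) Almost every $x$ is a Lebesgue point of $W_i,W_i^*,a_i,a_i^*$ for all rational values of the second variable, and satisfies $\mu_i(U)/|U|\to d_i(x)$ as the cubes $U$ centred at $x$ shrink. Choose such cubes with $\mu_k(\partial U)=0$. The corresponding periodic cracks $P^\e_i$ are nested, and $d_{P_i^\e}\to\mu_i(U)/|U|$. By Lemma \ref{sandwich} and a diagonal argument we find nested periodic cracks $P^h_i$ such that
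\[
d_{P_i^h}\to d_i(x),\qquad W_{P^h_i}(\xi)\to W_i(x,\xi),\qquad A_{P^h_i}\xi\cdot\xi\to a_i(x,\xi)
\]
for rational $\xi$. By convexity the convergence is locally uniform, and (1) follows.

(2) The $k$-tuples coming from periodic cracks are dense in the separable space $\Ch_k$. Hence the given field is the a.e.\ limit, with the components $d_i$ converging in $L^1$, of fields which equal such a $k$-tuple on each of finitely many disjoint cubes $V\subset\subset\Omega$, and $(z_\emptyset,\dots,z_\emptyset)$ elsewhere. By Lemma \ref{periodic}(1), each of these fields is generated by filling the cubes with the rescaled periodic cracks. We conclude by Lemma \ref{periodic}(2).
\end{proof}

\section{The limit model: progressive damage}

We begin with some properties of the states. Recall that $B=A^{-1}$, so that $Id\le B\le\lambda^{-1}Id$.

\begin{lem}\label{states}
For $z\in\Ch_1$ the set $\El(z)$ is closed, convex, and contains $0$. Moreover
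\begin{equation}\label{support}
W(\xi)\ge2\tau\cdot\xi-B\tau\cdot\tau\qquad\text{for every }\tau\in\El(z),\ \xi\in\R^n .
\end{equation}
If $(z_1,z_2)\in\Ch_2$, then
\begin{gather}
A_2\le A_1,\qquad d_1\le d_2,\qquad W_2\le W_1\le W_2+d_2-d_1,\label{mono}\\
(B_2-B_1)\tau\cdot\tau\le d_2-d_1\qquad\text{for every }\tau\in\El(z_1).\label{key}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{WK2}, $A_K\xi\cdot\xi-W_K(\xi)$ is the supremum of the convex functions $(A_K-A_{K'})\xi\cdot\xi-d_{K'}+d_K$. Passing to the limit, $A\xi\cdot\xi-W(\xi)$ is convex and nonnegative, and it vanishes at $0$. This proves the first claim. If $\tau\in\El(z)$, the quadratic form of $A$ touches the convex function $W$ from above at $B\tau$. So $2\tau$ is a subgradient of $W$ there, which is \eqref{support}.

The inequalities \eqref{mono} are clear for periodic cracks and pass to the limit. They give $W_1(\xi)\le A_2\xi\cdot\xi+d_2-d_1$. Combining this with \eqref{support} for $z_1$, at $\xi=B_2\tau$, we obtain \eqref{key}.
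\end{proof}

\begin{lem}\label{lower}
Assume {\rm(D1)--(D3)}. Then $\|\sigma(t)\|\le\|\nabla g(t)\|$, and for $s\le t$
\begin{equation}\label{incr}
\E(t)-\E(s)\ge\|\sigma(t)-\sigma(s)\|^2+2\langle\sigma(s),\nabla g(t)-\nabla g(s)\rangle .
\end{equation}
Moreover $\sigma:[0,T]\to L^2$ has at most countably many discontinuities, and $\E(t)\ge2\int_0^t\langle\sigma,\nabla\dot g\rangle\,ds$.
\end{lem}

\begin{proof}
By (D2), $\|\sigma\|^2\le\langle\sigma,B\sigma\rangle=\langle\sigma,\nabla g\rangle$. Writing time as a subscript, \eqref{key} with $\tau=\sigma_s$ gives
\begin{align*}
\E(t)-\E(s)&\ge\langle B_t\sigma_t,\sigma_t\rangle+\langle B_t\sigma_s,\sigma_s\rangle-2\langle B_s\sigma_s,\sigma_s\rangle\\
&=\langle B_t(\sigma_t-\sigma_s),\sigma_t-\sigma_s\rangle+2\langle\sigma_s,\nabla u_t-\nabla u_s\rangle,
\end{align*}
and \eqref{incr} follows from (D2). Summing \eqref{incr}, we see that $\sum_i\|\sigma(t_{i+1})-\sigma(t_i)\|^2$ is bounded independently of the partition. Hence the discontinuities of $\sigma$ are at most countable. The last claim follows by summing \eqref{incr} over finer and finer partitions of $[0,t]$, by dominated convergence.
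\end{proof}

The first term on the right of \eqref{incr} allows us to argue as is done for the stress in perfect plasticity \cite{DDM}.

\begin{thm}[Continuity in time]\label{regular}
Every damage evolution satisfies $u\in C([0,T];H^1(\Omega))$ and, for $s\le t$,
\begin{equation}\label{AC}
\|\sigma(t)-\sigma(s)\|\le\int_s^t\|\nabla\dot g\|\,dr,\qquad
\|d(t)-d(s)\|_{L^1(\Omega)}\le2\int_s^t\|\nabla g\|\,\|\nabla\dot g\|\,dr .
\end{equation}
\end{thm}

\begin{proof}
By (D4) and \eqref{incr}, $\|\sigma_t-\sigma_s\|^2\le2\int_s^t\|\sigma_r-\sigma_s\|\,\|\nabla\dot g\|\,dr$. The first estimate follows from Gronwall's lemma. Hence $\sigma\in W^{1,1}(0,T;L^2)$, with $\|\dot\sigma\|\le\|\nabla\dot g\|$. Since $\langle\sigma,\nabla u\rangle=\langle\sigma,\nabla g\rangle$, (D4) becomes
\begin{equation}\label{dtot}
\int_\Omega d(t)\,dx=\int_0^t\big(\langle\sigma,\nabla\dot g\rangle-\langle\dot\sigma,\nabla g\rangle\big)dr .
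\end{equation}
As $d$ is nondecreasing, this gives the second estimate. Finally, $\nabla u_t-\nabla u_s=B_t(\sigma_t-\sigma_s)+(B_t-B_s)\sigma_s$, and by \eqref{key}
\[
|(B_t-B_s)\sigma_s|^2\le\lambda^{-1}(B_t-B_s)\sigma_s\cdot\sigma_s\le\lambda^{-1}(d_t-d_s).\qedhere
\]
\end{proof}

\begin{thm}[Flow rule]\label{flow}
For every damage evolution one can choose representatives such that the following holds at a.e.\ $x\in\Omega$. The stress $\sigma(\cdot,x)$ is absolutely continuous, $B(\cdot,x)$ is nondecreasing, $d(0,x)=0$, and $\sigma(t,x)\in\El(z(t,x))$ for every $t$. For all $s\le t$,
\begin{equation}\label{maxdiss}
d(t)-d(s)=\int_s^t\sigma\otimes\sigma:\mathrm dB\ \ge\ (B(t)-B(s))\tau\cdot\tau\qquad\text{for every }\tau\in\El(z(s)),
\end{equation}
with a Riemann--Stieltjes integral in time. In particular, for a.e.\ $t$ the last relation in \eqref{model} holds, and $\dot B\sigma$ belongs to the normal cone to $\El(z)$ at $\sigma$.
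\end{thm}

\begin{proof}
Take $\sigma(t,x):=\int_0^t\dot\sigma(r,x)\,dr$. Let $\Tm\subset[0,T]$ be a countable dense set containing $0$, $T$, and the discontinuities of the monotone function $\int_\Omega(d-\operatorname{tr}A)\,dx$. Outside one null set, (D1) and (D3) hold for all times in $\Tm$. For $t\notin\Tm$ define $z(t,x)$ as the limit from the left along $\Tm$. By \eqref{mono} this limit exists and is a representative of $z(t)$. By closedness, (D1) and (D3) now hold at a.e.\ $x$ for all times. The inequality between the outer terms of \eqref{maxdiss} is \eqref{key}.

Summing \eqref{key} over partitions of $[0,t]$, with $\tau$ the stress at the left endpoints, we get
\begin{equation}\label{loc}
d(t,x)\ge\int_0^t\sigma\otimes\sigma:\mathrm dB=B(t)\sigma(t)\cdot\sigma(t)-2\int_0^tB\sigma\cdot\dot\sigma\,dr .
\end{equation}
Both $\sigma$ and $\dot\sigma$ satisfy the equilibrium equation in (D2), and $B\sigma=\nabla u$. So the integral over $\Omega$ of the right-hand side is $\langle\sigma(t),\nabla g(t)\rangle-2\int_0^t\langle\dot\sigma,\nabla g\rangle dr$, which equals $\int_\Omega d(t)\,dx$ by \eqref{dtot}. Hence, at a.e.\ $x$, equality holds in \eqref{loc} for $t\in\Tm$, and then for all $t$ by taking left limits. This proves \eqref{maxdiss}.

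At a time $s$ where $B$ and $d$ are differentiable, divide by $t-s$ and let $t\downarrow s$. We find that $\sigma$ maximizes $\tau\mapsto\dot B\tau\cdot\tau$ on the convex set $\El(z)$, with value $\dot d$. Normality is the corresponding first order condition.
\end{proof}

\begin{rem}
Conversely, if (D1)--(D3) hold and $\sigma\in W^{1,1}(0,T;L^2)$, the same computation shows that equality in \eqref{loc} implies (D4). So the model consists of the equilibrium equation and of a rate-independent constitutive law at each point, which depends only on $D$.
\end{rem}

\section{Growing cracks: convergence of the evolutions}

The following lemma reduces the analysis to countably many times.

\begin{lem}\label{squeeze}
Let $K^\e(t)$ be increasing in $t$ and generate $(A(t),\mu(t),W(t))$ for $t$ in a dense set $\Tm\ni0,T$. Let $\chi(t):=\mu(t)(\overline\Omega)-\int_\Omega\operatorname{tr}A(t)\,dx$. If the left and right limits of $\chi$ agree at some $t\notin\Tm$, then $K^\e(t)$ generate the limit of these triples as $s\uparrow t$ in $\Tm$.
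\end{lem}

\begin{proof}
Let a subsequence of $K^\e(t)$ generate $(A,\mu,W)$, and let $s<t<s'$ with $s,s'\in\Tm$. Then $\mu(s)\le\mu\le\mu(s')$. By Theorem \ref{chains} and \eqref{mono},
\[
A(s')\le A\le A(s),\qquad 0\le W(s)-W\le d(s')-d(s).
\]
Since $\chi(s')-\chi(s)\to0$, the triple is the stated limit, whatever the subsequence.
\end{proof}

\begin{thm}[Convergence]\label{compact}
Let $\e\to0$, and let $(u^\e,K^\e)$ be $\eta_\e$-evolutions with $\eta_\e\to0$. There exist a subsequence and a damage evolution $(u,z)$ such that, for every $t\in[0,T]$, the cracks $K^\e(t)$ generate $z(t)$ and
\begin{equation}\label{conv}
T^\e u^\e(t)\wto u(t)\ \text{in }H^1(\Omega),\qquad\nabla u^\e(t)\wto\sigma(t)\ \text{in }L^2,\qquad\|\nabla u^\e(t)\|^2\to\langle\sigma(t),\nabla u(t)\rangle .
\end{equation}
In particular, damage evolutions exist for every $g$.
\end{thm}

\begin{proof}
\emph{First step: the states.} By (b) with $v=g(t)$ and by (c), $\|\nabla u^\e(t)\|$ and $\e\Hn(K^\e(t))$ are uniformly bounded. By Theorem \ref{gamma} we may assume that $K^\e(t)$ generate a triple for $t$ in a countable dense set containing $0$ and $T$. A further extraction takes care of the countably many jumps of the monotone function $\chi$. By Lemma \ref{squeeze}, $K^\e(t)$ then generate a triple $(A(t),\mu(t),W(t))$ for every $t$. Let $d(t)$ be the density of the absolutely continuous part of $\mu(t)$. Theorem \ref{chains} gives (D1).

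\emph{Second step: equilibrium and stress constraint.} Fix $t$ and omit it from the notation. By \eqref{ext}, $T^\e u^\e$ is bounded in $H^1(\Omega)$. Let $u$ be the weak limit of a subsequence; then $u=g$ on $\partial_D\Omega$. Let $v\in H^1(\Omega)$ have the same boundary values. We use (i) for $\G^\e_{K^\e}$, and we insert in (b) the sequence given by (ii) for $\F^\e_{K^\e}$ and $v$. This yields
\[
\langle A\nabla u,\nabla u\rangle\le\liminf_\e\|\nabla u^\e\|^2\le\limsup_\e\|\nabla u^\e\|^2\le\int_\Omega W(x,\nabla v)\,dx\le\langle A\nabla v,\nabla v\rangle .
\]
So $u$ is the unique solution of (D2), and no further subsequence is needed. Taking $v=u$, we see that the elastic energies converge and that $W(x,\nabla u)=A\nabla u\cdot\nabla u$ a.e., which is (D3).

\emph{Third step: convergence of the stress.} Let $\hat\sigma$ be a weak limit point of $\nabla u^\e$, and let $U\subset\subset\Omega$ be a cube. By (i) in $U$ and in $\Omega\setminus\overline U$, the elastic energies converge in $U$ as well. Applying (i) to $u^\e+\xi\cdot x$ and subtracting, we get
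\[
2\int_UA\nabla u\cdot\xi\,dx\le2\int_U\hat\sigma\cdot\xi\,dx+|U|\,|\xi|^2\qquad\text{for every }\xi\in\R^n .
\]
Hence $\hat\sigma=A\nabla u$.

\emph{Fourth step: energy balance.} By dominated convergence, (c) gives
\[
\langle\sigma(t),\nabla u(t)\rangle+\mu(t)(\overline\Omega)\le2\int_0^t\langle\sigma,\nabla\dot g\rangle\,ds .
\]
By Lemma \ref{lower} the right-hand side is at most $\E(t)$. So $\mu(t)$ has no singular part, and (D4) holds.
\end{proof}

\begin{rem}
The monotone functions $t\mapsto\e\Hn(K^\e(t))$ converge to a continuous limit, hence uniformly. Therefore the energy spent in the largest sudden propagation tends to zero with $\e$.
\end{rem}

\begin{thm}[Recovery]\label{recovery}
For every damage evolution $(u,z)$ and every sequence $\e\to0$ there exist $\eta_\e$-evolutions, with $\eta_\e\to0$, which converge to $(u,z)$ in the sense of Theorem \ref{compact}.
\end{thm}

\begin{proof}
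Fix a partition $0=t_0<\dots<t_k=T$, and let $\gamma:=\max_i\int_{t_i}^{t_{i+1}}\|\nabla\dot g\|\,dr$. By Theorem \ref{chains}(2) there are nested cracks $K_i^\e$ generating $z(t_i)$. Let $u^\e_i$ be given by (ii) for $\G^\e_{K_i^\e}$ and $u(t_i)$ in $\Omega$. Then $\|\nabla u^\e_i\|^2\to\langle\sigma(t_i),\nabla u(t_i)\rangle$, and $\nabla u_i^\e\wto\sigma(t_i)$ by the third step above. Define $(u^\e,K^\e)$ by \eqref{interp}.

Let $m^\e(t)$ be the infimum of $\F^\e_{K^\e(t)}$ with datum $g(t)$. If $v\in H^1(\Omega)$ and $v=g(t_i)$ on $\partial_D\Omega$, then \eqref{support}, (D3) and (D2) give
\[
\int_\Omega W(t_i,x,\nabla v)\,dx\ge\langle\sigma(t_i),2\nabla v-\nabla u(t_i)\rangle=\langle\sigma(t_i),\nabla u(t_i)\rangle .
\]
By \eqref{ext} and (i) it follows that $\|\nabla u^\e_i\|^2\le m^\e(t_i)+o(1)$. Adding or subtracting $g(t)-g(t_i)$, we see that $m^\e(t)$ and $\|\nabla u^\e(t)\|^2$ vary by at most $C\gamma$ in $[t_i,t_{i+1})$ for small $\e$, where $C$ depends only on $g$. So (b) holds with $\eta=C\gamma+o(1)$.

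It is enough to check (c) at the nodes, since between them the change of energy equals the work. At $t_i$ the energy tends to $\E(t_i)$. The limit of the work is at least
\[
2\sum_{j<i}\langle\sigma(t_j),\nabla g(t_{j+1})-\nabla g(t_j)\rangle\ge\E(t_i)-C\gamma,
\]
by \eqref{AC} and (D4). So (c) also holds with $\eta=C\gamma+o(1)$.

Now take increasing partitions whose union $\Tm$ is dense and contains the discontinuities of $\int_\Omega(d-\operatorname{tr}A)\,dx$. If we refine the partition slowly enough as $\e\to0$, then $\eta_\e\to0$, and by Lemma \ref{periodic}(2) the cracks $K^\e(t)$ generate $z(t)$ for $t\in\Tm$. By Lemma \ref{squeeze} and \eqref{mono} this holds for every $t$. The second and third steps of the previous proof give \eqref{conv}.
\end{proof}

\section{Flat fissures: a persistent size effect}

In this section $\Omega=Q$, $\partial_D\Omega$ consists of the faces $x_n=0$ and $x_n=1$, $g(t)=t\,x_n$, and $\e=1/L$ with $L\in\mathbb N$. Let $\omega:=(0,1)^{n-1}$, let $I\subset\omega$ be the concentric closed ball of radius $a<1/4$, and let
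\[
D:=I\times\{1/2\}.
\]
A crack is now any Borel subset of the $L^n$ fissures. Given an exact evolution $(u^\e,K^\e)$, the force is $\sigma_L(t):=\int_Q\nabla u^\e(t)\cdot e_n\,dx$.

\begin{thm}\label{size}
Let $a$ be small enough, depending on $n$, and let $T$ be large enough, depending on $n$ and $a$. Exact evolutions exist for every $L$. Take any exact evolutions along a sequence $L_j\to\infty$, and assume that $\sigma_{L_j}(t)\to\bar\sigma(t)$ for every $t\in[0,T]$. Then:
\begin{itemize}
\item[(1)] $\log_2L_j$ converges in $\R/\Z$;
\item[(2)] the limit energy $\E(t)=2\int_0^t\bar\sigma\,ds$ satisfies $\E(t)\ge f_{hom}(te_n)$ for all $t$, with strict inequality for some $t$.
\end{itemize}
\end{thm}

Every point of $\R/\Z$ is the limit of $\log_2L_j$ for some sequence $L_j\to\infty$, and by Theorem \ref{compact} the forces converge along a subsequence. Interlacing two such sequences, we see from (1) that different points give different functions $\bar\sigma$. So there is a continuum of limit responses.

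\subsection{A single column}
We rescale by $L$ and consider the column $\omega\times(0,L)$. Its fissures are $I\times\{y\}$, with $y\in Y:=\{\frac12,\frac32,\dots,L-\frac12\}$. A crack in the column is a family $k=(k_y)_{y\in Y}$ of Borel subsets of $I$. We identify $J\subset Y$ with the crack given by $k_y=I$ for $y\in J$ and $k_y=\emptyset$ otherwise.

Let $1/\rho(k)$ be the minimum of the Dirichlet integral among functions which are $H^1$ outside the fissures, jump only on $k$, and equal $0$ at the bottom and $1$ at the top. No condition is imposed on the lateral boundary. The energy of the column at time $t$ is
\[
e(t,k):=\frac{t^2L^2}{\rho(k)}+\sum_{y\in Y}|k_y| .
\]

For $E\subset I$, let $H(E)$ be the space of functions in $H^{1/2}(\R^{n-1})$ vanishing a.e.\ outside $E$. Let $b(\phi,\psi):=\frac12\int\psi\,(-\Delta)^{1/2}\phi$ and $b(\phi):=b(\phi,\phi)$. This is a multiple of the Gagliardo form, and it is coercive on $H(I)$. Let $w_E\in H(E)$ be the maximizer of $2\int\psi-b(\psi)$; the maximum is $\int w_E$. By scaling, $\gamma:=\int w_I=c_na^n$. We use three standard properties.
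\begin{itemize}
\item[(P1)] $b(\phi\wedge\psi)+b(\phi\vee\psi)\le b(\phi)+b(\psi)$, and $\|\phi\|_{L^1}^2\le\gamma\,b(|\phi|)\le\gamma\,b(\phi)$ on $H(I)$.
\item[(P2)] (Maximum principle.) $w_E\ge0$. If $\phi\in H(E)$ satisfies $b(\phi,\psi)=\int f\psi$ for all $\psi\in H(E)$, with $c'\le f\le c''$, then $c'w_E\le\phi\le c''w_E$.
\item[(P3)] $\int w_E\le\gamma\,(|E|/|I|)^{n'}$, where $n':=n/(n-1)$. Indeed, symmetric decreasing rearrangement does not increase $b$ \cite[Lemma 7.17]{LL}.
\end{itemize}

We now express $\rho$ in terms of the jumps $\phi_y\in H(k_y)$. We extend them to $y\in\Z+\frac12$ by $\phi_{-y}=\phi_y=\phi_{y+2L}$. Let $\mathrm c_\nu$, $\nu\in\mathbb N_0^{n-1}$, be the orthonormal cosine basis of $L^2(\omega)$, and let $\lambda_\nu:=\pi|\nu|$. For given jumps, the mode $\nu=0$ has least energy $(1-\sum_Y\int\phi_y)^2/L$. For $\nu\ne0$ the optimal coefficient at height $s$ is
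\[
\frac12\sum_{y\in\Z+1/2}\operatorname{sgn}(s-y)\,e^{-\lambda_\nu|s-y|}\int\phi_y\mathrm c_\nu ,
\]
which vanishes at $s=0$ and $s=L$. Integrating by parts in $s$, we find that these modes contribute $\mathcal B(\phi,\phi)$, where $\mathcal B$ is the symmetric form
\[
\mathcal B(\phi,\psi):=\sum_{y\in Y}\Big(b(\phi_y,\psi_y)+\sum_{y'\in\Z+1/2}\int\psi_y\,N_{|y-y'|}\phi_{y'}\Big).
\]
For $m\ge1$, $N_m$ is the integral operator with kernel $\frac12\sum_{\nu\neq0}\lambda_\nu e^{-m\lambda_\nu}\mathrm c_\nu(x)\mathrm c_\nu(x')$. The operator $N_0$ accounts for the difference between the Neumann half-Laplacian in $\omega$ and the one in $\R^{n-1}$. By even reflection its kernel is a multiple of $\sum|x-Rx'|^{-n}$, where $R$ runs over the nontrivial elements of the group generated by the reflections in the faces of $\omega$. Hence
\[
\sum_{m\in\Z}\sup_{I\times I}|N_{|m|}|\le C_0,\qquad\text{with $C_0$ depending only on $n$.}
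\]
Set $\beta:=C_0\gamma/(1-C_0\gamma)$, which tends to $0$ with $a$. By (P1),
\begin{equation}\label{coer}
\mathcal B(\phi,\phi)\ge(1-\beta)\sum_{y\in Y}b(\phi_y).
\end{equation}
Let $\phi^k\in\prod_yH(k_y)$ solve $\mathcal B(\phi^k,\psi)=\sum_Y\int\psi_y$ for all $\psi$ in the same space. Minimizing over the jumps, we find that the optimal ones are $\phi^k/\rho(k)$ and that
\begin{equation}\label{rho}
\rho(k)=L+\sum_{y\in Y}\int\phi^k_y .
\end{equation}

\begin{lem}
Let $f^k_y:=\sum_{y'\in\Z+1/2}N_{|y-y'|}\phi^k_{y'}$. Then
\begin{equation}\label{point}
|f_y^k|\le\beta\ \text{ in }I,\qquad(1-\beta)w_{k_y}\le\phi^k_y\le(1+\beta)w_{k_y}.
\end{equation}
If $k^-$ is obtained from $k$ by replacing $k_y$ with $\emptyset$, and $m:=|k_y|/|I|$, then
\begin{equation}\label{add}
\rho(k)-\rho(k^-)=\int(1-f_y^{k^-})\,\phi^k_y\le(1+\beta)^2\gamma\,m^{n'} .
\end{equation}
\end{lem}

\begin{proof}
We have $b(\phi^k_y,\psi)=\int(1-f^k_y)\psi$ on $H(k_y)$. Let $M:=\max_y\sup_I|f^k_y|$. By (P2), $M\le C_0\gamma(1+M)$, that is, $M\le\beta$. Another application of (P2) gives \eqref{point}. Testing the equations for $\phi^k$ and $\phi^{k^-}$ with each other, we get
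\[
\sum_{y'\in Y}\int\phi_{y'}^{k^-}=\mathcal B(\phi^k,\phi^{k^-})=\sum_{y'\in Y\setminus\{y\}}\int\phi^k_{y'}+\int f_y^{k^-}\phi^k_y .
\]
This is the equality in \eqref{add}. The inequality follows from \eqref{point} and (P3).
\end{proof}

The next lemma shows that a fissure never breaks only in part.

\begin{lem}\label{whole}
Let $a$ be small and let $J\subset Y$.
\begin{itemize}
\item[(1)] For $t>0$, the minimum of $e(t,\cdot)$ among the cracks containing $J$ is attained, and every minimizer is a set $J'\subset Y$.
\item[(2)] If $k\supset J$ and $\sum_{y\notin J}|k_y|$ is positive and small enough, then $e(t,k)>e(t,J)$ for all $t\in[0,T]$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Suppose that $m=|k_y|/|I|\in(0,1)$. Let $k^-$ and $k^+$ be obtained by replacing $k_y$ with $\emptyset$ and $I$, and write $\rho^-,\rho,\rho^+$ for the three compliances. Let $w:=(\phi^{k^+}_y-\phi^k_y)/(1-\beta)$. By orthogonality and \eqref{coer},
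\[
\rho^+-\rho=\mathcal B(\phi^{k^+}-\phi^k,\phi^{k^+}-\phi^k)\ge(1-\beta)^3\,b(w).
\]
We have $b(w\vee w_I)\ge b(w_I)+2\int(w-w_I)^+\ge b(w_I)$, so (P1) gives $b(w)\ge b(w\wedge w_I)$. By \eqref{point}, $w\ge w_I$ outside $k_y$. Hence $\psi:=w_I-w\wedge w_I\in H(k_y)$, and by (P3)
\[
b(w)\ge b(w_I-\psi)=\gamma-2\int\psi+b(\psi)\ge\gamma(1-m^{n'}).
\]
We combine this with \eqref{add}, with $\rho^-\ge1$, and with $1-m^{n'}\ge n'm^{n'-1}(1-m)$. We obtain
\[
\frac{1/\rho^--1/\rho}{1/\rho-1/\rho^+}=\frac{\rho-\rho^-}{\rho^+-\rho}\,\frac{\rho^+}{\rho^-}
\le\frac{(1+\beta)^2\big(1+(1+\beta)^2\gamma\big)}{(1-\beta)^3\,n'}\,\frac m{1-m}<\frac m{1-m}
\]
if $a$ is small, because $n'>1$. This means that $e(t,k)>(1-m)e(t,k^-)+m\,e(t,k^+)$. So every partly broken fissure can be emptied or completed with a strict gain, and (1) follows.

(2) Adding the sets $k_y$ one at a time, and using \eqref{add} and $\rho\ge L$, we get
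\[
e(t,k)-e(t,J)\ge\sum_{y\notin J}\big(|k_y|-CT^2|k_y|^{n'}\big).\qedhere
\]
\end{proof}

Broken fissures shield their neighbours. To measure this effect, for $J\subset Y$ we set
\begin{gather*}
r(y,J):=\min\{\operatorname{dist}(y,J),\,2y,\,2(L-y)\}\qquad(y\in[0,L]),\\
\Lambda_y(J):=\rho(J\cup\{y\})-\rho(J)\ge0\qquad(y\in Y\setminus J).
\end{gather*}

\begin{lem}\label{shield}
Let $a$ be small and $q:=e^{-2\pi}$. There are positive constants $\Lambda,c_1,c_2$, depending only on $n$ and $a$, such that
\begin{equation}\label{exp}
c_1q^{r(y,J)}\le\Lambda-\Lambda_y(J)\le c_2q^{r(y,J)}\qquad\text{for all }L,\ J\subset Y,\ y\in Y\setminus J .
\end{equation}
\end{lem}

\begin{proof}
Let $\phi^0\in H(I)$ solve $b(\phi^0,\psi)+\int\psi N_0\phi^0=\int\psi$ on $H(I)$, and let $\Lambda:=\int\phi^0$. As in \eqref{point}, $(1-\beta)w_I\le\phi^0\le(1+\beta)w_I$. Let $\phi:=\phi^{J\cup\{y\}}$ and $f:=\sum_{y'\ne y}N_{|y-y'|}\phi_{y'}$, where $y'\in\Z+\frac12$. Testing the equation for $\phi_y$ with $\phi^0$ gives $\int\phi_y=\Lambda-\int f\phi^0$. By \eqref{add},
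\begin{equation}\label{ident}
\Lambda-\Lambda_y(J)=\int f\phi^0+\int f^J_y\phi_y .
\end{equation}
By uniqueness, $\phi$ and $\phi^J$ are invariant under each reflection $x_i\mapsto1-x_i$. So in $f$ and $f^J_y$ we may replace $N_m$, $m\ge1$, by the sum $N'_m$ of the terms with $\nu\in(2\mathbb N_0)^{n-1}$. The smallest nonzero $\lambda_\nu$ among these is $2\pi$. Hence the kernels $q^{-m}N_m'$ are bounded and Lipschitz, uniformly in $m\ge1$. At the centre of $I\times I$ all their terms are nonnegative, and the term $\nu=2e_1$ equals $2\pi$. Therefore $q^m\le N'_m\le Cq^m$ on $I\times I$ if $a$ is small.

Now $r=r(y,J)$ is the distance from $y$ to the nearest other point of the even $2L$-periodic extension of $J\cup\{y\}$. By \eqref{point} we get $cq^r\le f\le Cq^r$ and $0\le f^J_y\le Cq^r$ in $I$. Then \eqref{exp} follows from \eqref{ident}.
\end{proof}

From now on $a$ is fixed. The constants $C$ and $O(1)$ depend only on $n$ and $a$.

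\subsection{Structure of the exact evolutions}
We return to the whole cube. For a crack $K$, let $c(K)$ be the minimum of $\G^\e_K$ with datum $x_n$, and let $\E_L(t,K):=t^2c(K)+\e\Hn(K)$.

In an exact evolution, (b) says that $u(t)$ is the elastic minimizer and that $K(t)$ minimizes $\E_L(t,\cdot)$ among the cracks containing it. By the Euler equation, $\sigma_L(t)=t\,c(K(t))$. Minimality at time $s\le t$ gives $\E_L(t,K(t))-\E_L(s,K(s))\ge(t^2-s^2)c(K(t))$. Since $c(K(\cdot))$ is nonincreasing, summing over partitions shows that (c) is an equality. Thus $K(0)=\emptyset$ and
\begin{equation}\label{back}
\E_L(t,K(t))=2\int_0^t\sigma_L\,dr,\qquad\E_L(t,K(t))\le\E_L(t,K(s))\quad\text{for }s\le t .
\end{equation}
The second formula follows from the first and from the monotonicity of $c(K(\cdot))$.

For $J\subset Y$, let $K_J$ be the union of all the fissures at the heights $x_n\in J/L$.

\begin{lem}\label{layers}
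Exact evolutions exist. For each of them there are sets $\emptyset=J_0\subsetneq\dots\subsetneq J_N\subset Y$ and times $0=\tau_0<\tau_1\le\dots\le\tau_N$ with the following properties.
\begin{itemize}
\item[(1)] Both $J_{i-1}$ and $J_i$ minimize $e(\tau_i,\cdot)$ among the sets containing $J_{i-1}$.
\item[(2)] For every $t$ we have $K(t)=K_{J(t)}$, where $J(t)=J_i$ for some $i$ with $\tau_i\le t$, and $J(t)$ minimizes $e(t,\cdot)$ among the sets containing it. Moreover $\sigma_L(t)=tL/\rho(J(t))$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{First step: reduction to a column.} Cut the rescaled cube into $L^{n-1}$ columns, and let $k^l$ be the part of $K$ in the $l$-th one. Dropping the continuity between columns gives
\begin{equation}\label{cut}
\E_L(t,K)\ge L^{-n}\sum_le(t,k^l).
\end{equation}
Equality holds for $K=K_J$: the minimizer in a column is then invariant under the reflections of $\omega$, so its copies fit together. In particular $c(K_J)=L/\rho(J)$.

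Let $t>0$, and let $K$ minimize $\E_L(t,\cdot)$ among the cracks containing $K_J$. By Lemma \ref{whole}(1), equality holds in \eqref{cut}, and each $k^l$ is a subset of $Y$ which minimizes $e(t,\cdot)$ among the sets containing $J$. Moreover, in each column the displacement is the minimizer for that column. On the face between two adjacent columns these minimizers have the same trace and zero normal derivative. Since a column minus its fissures is connected, unique continuation shows that they are mirror images of each other. By \eqref{point} every broken fissure carries a nonzero jump, so the two cracks coincide. Hence $K=K_{J'}$ for a minimizing set $J'$. For $t=0$ the only minimizer is $K_J$.

\emph{Second step: an arbitrary exact evolution.} Suppose that $K(s)=K_J$, as is the case for $s=0$ and $J=\emptyset$, and that $K(T)\ne K_J$. Let $\tau:=\sup\{t:K(t)=K_J\}$. By (b) and continuity in $t$, $K_J$ minimizes $\E_L(\tau,\cdot)$ among the cracks containing it.

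If $K(\tau)\neq K_J$, then $K(\tau)$ is another minimizer by \eqref{back}. So $K(\tau)=K_{J'}$ with $J'\supsetneq J$.

If $K(\tau)=K_J$, let $K^+:=\bigcap_hK(\tau+1/h)$. The elastic minimizers are weakly compact in $H^1(\Omega\setminus D^\e)$, so $c(K^+)\le\lim_hc(K(\tau+1/h))$. By \eqref{back}, $K^+$ is a minimizer, hence $K^+=K_{J'}$. Letting $s\downarrow\tau$ in \eqref{back}, we also get $\E_L(t,K(t))\le\E_L(t,K_{J'})$ for $t>\tau$. By \eqref{cut} and Lemma \ref{whole}(2), this forces $K(t)=K_{J'}$ for all $t>\tau$ close to $\tau$. In particular $J'\ne J$.

In both cases $\tau>0$ and we can restart from $J'$. After finitely many steps we obtain (1) and (2).

\emph{Third step: existence.} Start from $J=\emptyset$, and keep $J$ as long as it minimizes $e(t,\cdot)$ among the finitely many sets containing it. At the last such time a larger set $J'$ has the same energy. Replace $J$ by $J'$ and continue. The cracks $K_{J(t)}$ satisfy (b) by \eqref{cut} and Lemma \ref{whole}(1). They satisfy (c) because the energy is continuous at the jumps.
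\end{proof}

Let $\sigma_c:=\sqrt{|I|/\Lambda}$. For $s>\sigma_c$ we define the length $H(s)$ by
\[
q^{H(s)}=\Lambda-|I|/s^2 ,
\]
so that $H(s)\to+\infty$ as $s\downarrow\sigma_c$. A \emph{gap} of $J$ is an interval between two consecutive points of $J$.

\begin{lem}\label{gaps}
Assume that $\sigma_L(t)\to s>\sigma_c$ along a sequence $L\to\infty$, and that $H:=H(s)\ge0$. Then for large $L$:
\begin{itemize}
\item[(1)] all gaps of $J(t)$ have length in $[H-C,2H+C]$, and $0$ and $L$ are within $2H+C$ of $J(t)$;
\item[(2)] $J(t)$ contains points $L/6+O(1)$ and $5L/6+O(1)$, and each gap between these two points has length $2^{-k}L/3+O(1)$ for some integer $k\ge0$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{First step: new layers are almost as isolated as possible.} Let $h(J):=\max_{[0,L]}r(\cdot,J)$, which is nonincreasing in $J$. Since $r(\cdot,J)$ is $2$-Lipschitz, its maximum over $Y$ is at least $h(J)-1$. Adding a point $y$ to $J$ changes $e(t,\cdot)$ by
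\begin{equation}\label{change}
|I|-t^2L^2\,\Phi(\rho(J),\Lambda_y(J)),\qquad\Phi(\rho,l):=\frac l{\rho(\rho+l)} .
\end{equation}
Let $y\in J_i\setminus J_{i-1}$ and $y'\in Y\setminus J_{i-1}$. By Lemma \ref{layers}(1),
\[
\Phi\big(\rho(J_{i-1}),\Lambda_{y'}(J_{i-1})\big)\le\frac{|I|}{\tau_i^2L^2}\le\Phi\big(\rho(J_i\setminus\{y\}),\Lambda_y(J_i\setminus\{y\})\big).
\]
As $\Phi$ decreases in $\rho$ and increases in $l$, we get $\Lambda_y(J_i\setminus\{y\})\ge\Lambda_{y'}(J_{i-1})$. By \eqref{exp},
\[
r(y,J_i\setminus\{y\})\ge h(J_{i-1})-C .
\]
List the points of $J_1$, then those of $J_2\setminus J_1$, and so on, as $y_1,y_2,\dots$, and let $Y_m:=\{y_1,\dots,y_m\}$. By the monotonicity of $r$ and $h$,
\begin{equation}\label{greedy}
r(y_{m+1},Y_m)\ge h(Y_m)-C\qquad\text{for every }m\ge0 .
\end{equation}

\emph{Second step: proof of (1).} Let $J:=J(t)=J_i=Y_m$. We use \eqref{change} together with $\rho\ge L$ and $0\le\Lambda_y\le\Lambda$. The minimality of $J$ at time $t$ gives $\sigma_L(t)^2\Lambda_y(J)\le|I|(1+\Lambda/L)$ for $y\in Y\setminus J$. By \eqref{exp}, $c_2q^{r(y,J)}\ge q^H/2$ for large $L$. Hence $h(J)\le H+C$. This gives the upper bounds in (1), and shows that $m\to\infty$ with $L$.

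Comparing $J$ with $Y_{m-1}$ at time $\tau_i\le t$, we get $\sigma_L(t)^2\Lambda_{y_m}(Y_{m-1})\ge|I|(1-\Lambda/L)$. By \eqref{exp}, $c_1q^{r(y_m,Y_{m-1})}\le2q^H$ for large $L$, so $h(Y_{m-1})\ge H-C$. By \eqref{greedy} and the monotonicity of $h$, each point of $J$ is at distance at least $H-C$ from all the earlier ones.

\emph{Third step: proof of (2).} The function $r(\cdot,\emptyset)$ has its maximum at $L/2$, so $y_1=L/2+O(1)$ by \eqref{greedy}. The function $r(\cdot,Y_1)$ has two peaks of height $L/3+O(1)$, located at $L/6+O(1)$ and $5L/6+O(1)$. So $y_2$ is within $O(1)$ of one of them. Afterwards $r\le L/6+O(1)$ on that side of $y_1$, so $y_3$ is within $O(1)$ of the other peak. This produces two gaps of length $L/3+O(1)$.

If a later point $y_{m+1}$ falls in a gap of length $l$, then $h(Y_m)\ge l/2$. By \eqref{greedy} the two new gaps have length within $C$ of $l/2$. Since $\sum_k2^{-k}C=2C$, the errors remain bounded, and (2) follows by induction.
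\end{proof}

\begin{proof}[Proof of Theorem \ref{size}]
Let $T>(1+\Lambda)\sigma_c$, and let $\theta_L(t):=\#J(t)/L$. By \eqref{back},
\[
t\,\sigma_L(t)+|I|\,\theta_L(t)=2\int_0^t\sigma_L\,ds .
\]
Hence $\theta_{L_j}(t)$ converges to some $\theta(t)$, and $\E(t)=t\bar\sigma(t)+|I|\theta(t)$. From $\rho(J)\le L+\Lambda\,\#J$ we get
\begin{equation}\label{elong}
t\le\bar\sigma(t)\,(1+\Lambda\theta(t)),
\end{equation}
so $\bar\sigma(T)>\sigma_c$. By Theorems \ref{compact} and \ref{regular}, $\bar\sigma$ is continuous, and $\bar\sigma(0)=0$. Therefore $H(\bar\sigma(t))$ takes all sufficiently large values for $t\in(0,T)$.

\emph{First step: a doubling of the number of layers.} Let $\alpha\in\R$ be a limit point modulo one of $\log_2(L_j/3)$, and consider a corresponding subsequence. Fix $0<\zeta\le1/10$. Let $\ell:=2^{\alpha+i}$, with $i$ a large integer, and choose $t_\pm\in(0,T)$ such that
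\[
H(\bar\sigma(t_\pm))=(1\pm\zeta)\ell .
\]
We always let $L\to\infty$ first, and $o(1)$ refers to $\ell\to\infty$.

Call \emph{central} the gaps in Lemma \ref{gaps}(2). Asymptotically they fill two thirds of $(0,L)$, and for large $L$ their lengths are within $O(1)$ of the set $\{2^k\ell:k\in\Z\}$. By Lemma \ref{gaps}(1), they all have length $2\ell+O(1)$ at time $t_+$, and $\ell+O(1)$ at time $t_-$. Thus their contribution to $\ell\theta$ is $\frac13+o(1)$ at $t_+$ and $\frac23+o(1)$ at $t_-$. In particular $t_+<t_-$. The contribution of the other layers is nondecreasing in time, and at $t_+$ it is at most $\frac13+o(1)$ by Lemma \ref{gaps}(1). Hence
\begin{equation}\label{double}
\ell\,\big(\theta(t_-)-\theta(t_+)\big)\ge\tfrac13-o(1),\qquad\ell\,\theta(t_+)\le\tfrac23+o(1).
\end{equation}

\emph{Second step: proof of (1).} Suppose that $\alpha'$ is a different limit point modulo one, and let $\ell'$ be the number of the form $2^{\alpha'+k}$ lying in $(\ell,2\ell)$. The ratio $\ell'/\ell$ does not depend on $i$, so we may choose $\zeta$ with $1+\zeta<\ell'/\ell<2(1-\zeta)$. Along a subsequence corresponding to $\alpha'$, the central gaps have length $\ell'+O(1)$ at both times $t_\pm$. Estimating the other gaps by Lemma \ref{gaps}(1), we obtain
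\[
\ell\,\big(\theta(t_-)-\theta(t_+)\big)\le\frac13\Big(\frac1{1-\zeta}-\frac1{2(1+\zeta)}\Big)+o(1)\le\frac14+o(1).
\]
Since $\theta$ is the limit along the whole sequence, this contradicts \eqref{double}.

\emph{Third step: proof of (2).} Let $f(r):=f_{hom}(re_n)$. By convexity and by the symmetries of $D$, $f_{hom}(\xi)\ge f(\xi_n)$. Theorem \ref{gamma}(i) for $\F^\e_\emptyset$ and Jensen's inequality give
\begin{equation}\label{static}
f(r)\le\liminf_{L\to\infty}\E_L(r,K_L)\qquad\text{for every $r$ and all cracks }K_L .
\end{equation}
In particular $f\le\E$ on $[0,T]$. Suppose that equality holds at $t:=t_+$, and put $s:=\bar\sigma(t)$ and $H:=(1+\zeta)\ell$. Since $f$ is convex and $\E'(t)=2s$, we have $f(r)\ge\E(t)+2s(r-t)$ for all $r$.

We compare with equally spaced layers. Let $m:=\lceil(1+2\zeta)\ell\rceil$, and let $J\subset Y\cap[m,L-m]$ be a maximal arithmetic progression of step $m$. By \eqref{exp},
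\[
\liminf_{L\to\infty}\rho(J)/L\ge R:=1+(\Lambda-c_2q^m)/m .
\]
By \eqref{static}, $f(r)\le r^2/R+|I|/m$. Taking $r=Rs$ and using \eqref{elong}, we obtain
\[
Rs^2-\frac{|I|}m\le st-|I|\theta(t)\le s^2+(s^2\Lambda-|I|)\,\theta(t).
\]
Since $s^2\Lambda-|I|=s^2q^H$, this reads $\theta(t)\ge(1-c_2q^{m-H})/m$. Hence $\ell\theta(t_+)\ge\frac56-o(1)$, which contradicts \eqref{double}. So $\E(t_+)>f(t_+)$ for every large $\ell$.
\end{proof}

\section{Appendix}

Condition (b) lets a crack compete with configurations which differ from it in the whole body, and this is a common objection to the variational model of fracture. We show here that Theorem \ref{compact} needs only a local form of (b).

\begin{thm}\label{local}
Let $r_\e/\e\to+\infty$. For $t\in[0,T]$ let $K^\e(t)$ be cracks, and let $u^\e(t)\in X^\e$ satisfy $S_{u^\e(t)}\subset K^\e(t)$ and $u^\e(t)=g(t)$ on $\partial_D\Omega$. Assume that {\rm(b)} holds with $\eta=0$ for those $v$ such that either $S_v\subset K^\e(t)$, or the support of $v-u^\e(t)$ has diameter at most $r_\e$. Then {\rm(b)} holds for all $v$, with some $\eta_\e\to0$.
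\end{thm}

\begin{proof}
For a crack $K$ and $u,v\in X^\e$ with $S_u\subset K$, consider the measure
\[
\Psi:=\F^\e_K(u+v,\cdot)-\F_K^\e(u,\cdot)-2\nabla u\cdot\nabla T^\e v\,dx\ \ge\ 2\nabla u\cdot\nabla(v-T^\e v)\,dx .
\]
Fix $\varphi\in C_c^\infty(Q)$ with $\varphi\ge0$ and $\int\varphi=1$. For a cube $U=x_0+lQ$ let $\varphi_U(x):=\varphi((x-x_0)/l)$.

\emph{First step: a local estimate.} Let $0<\gamma<1$. We claim that the following holds for every large integer $L$, independently of $\e,K,u,v$. If $U\subset\Omega$ is a cube made of $L^n$ cells, and $u$ minimizes $\F^\e_K(\cdot,U)$ under compactly supported perturbations, then
\begin{equation}\label{window}
\int\varphi_U\,d\Psi\ge-\gamma\int_U(|\nabla u|^2+|\nabla v|^2)\,dx .
\end{equation}
Suppose not. Rescaling and multiplying the functions by constants, we find counterexamples $u^\e,v^\e$ in $\Omega=Q$, with $\e=1/L\to0$ and $\|\nabla u^\e\|^2+\|\nabla v^\e\|^2=1$. The functional becomes some $\J^\e$ of the form \eqref{J}. Up to constants and subsequences, $\J^\e$ has a limit density $f$, $T^\e u^\e\wto u$ and $T^\e v^\e\wto v$ in $H^1(Q)$, and $\nabla u^\e\wto\sigma$ in $L^2$.

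Let $U_0\subset\subset U'\subset\subset U''\subset\subset Q$. Use \eqref{fund} to join a recovery sequence for $u$ in $U''$ with $u^\e$ in $Q\setminus\overline U_0$. The minimality of $u^\e$ gives $\limsup_\e\J^\e(u^\e,U_0)\le\int_{U''}f(x,\nabla u)\,dx$. Together with (i), this shows that $|\nabla u^\e|^2dx\to f(x,\nabla u)\,dx$ weakly$^*$ in the open set $Q$. Applying (i) to $u^\e+\xi\cdot x$ on small cubes, we get
\[
f(x,\nabla u+\xi)\le f(x,\nabla u)+2\sigma\cdot\xi+|\xi|^2\qquad\text{for a.e. $x$ and all }\xi .
\]
By convexity, $2\sigma$ is a subgradient of $f(x,\cdot)$ at $\nabla u$. Since $\nabla u^\e$ is divergence free, an integration by parts gives $\int\varphi\nabla u^\e\cdot\nabla T^\e v^\e\to\int\varphi\,\sigma\cdot\nabla v$. Using (i) on the superlevel sets of $\varphi$, we conclude that
\[
-\gamma\ge\liminf_\e\int\varphi\,d\Psi^\e\ge\int_Q\varphi\,\big(f(x,\nabla u+\nabla v)-f(x,\nabla u)-2\sigma\cdot\nabla v\big)dx\ge0,
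\]
a contradiction.

\emph{Second step: summation.} Let $u:=u^\e(t)$, $K:=K^\e(t)$, and let $u+v$ be a competitor in (b). We may assume that $\|\nabla(u+v)\|\le\|\nabla u\|$, and we have $\|\nabla u\|\le\|\nabla g(t)\|$. Since $u$ is the elastic minimizer, $\langle\nabla u,\nabla T^\e v\rangle=0$. So $\Psi(\Omega)=\F^\e_K(u+v)-\|\nabla u\|^2$.

Fix $L$ large. For small $\e$, \eqref{window} holds for all cubes $U\subset\Omega$ made of $L^n$ cells. Let $\psi:=L^{-n}\sum_U\varphi_U$, and let $\Sigma^\e$ be the set of points of $\Omega$ within $\sqrt n L\e$ of $\partial\Omega$. By the convergence of Riemann sums, $\psi\le1+\gamma$ everywhere and $\psi\ge1-\gamma$ outside $\Sigma^\e$. Each point lies in at most $L^n$ cubes. Summing \eqref{window}, and using the lower bound on $\Psi$ and \eqref{ext}, we obtain
\[
(1+\gamma)\Psi(\Omega)=\int\psi\,d\Psi+\int(1+\gamma-\psi)\,d\Psi\ge-C\gamma-C\|\nabla u^\e(t)\|_{L^2(\Sigma^\e)},
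\]
with $C$ depending only on $g$ and $\lambda$.

It remains to show that the last norm tends to $0$ uniformly in $t$. Take any sequence $t_\e$. Along a subsequence $t_\e\to t$, the functionals $\G^\e_{K^\e(t_\e)}$ have a limit density $f$, and $T^\e u^\e(t_\e)\wto u$ in $H^1(\Omega)$. Compare $u^\e(t_\e)$ with a recovery sequence for $u$ plus $g(t_\e)-g(t)$. This gives $\limsup_\e\|\nabla u^\e(t_\e)\|^2\le\int_\Omega f(x,\nabla u)\,dx$. By (i) on the sets $U\subset\subset\Omega$, the energy in $\Sigma^\e$ tends to zero. Since $\gamma$ is arbitrary, the proof is complete.
\end{proof}

\end{document}
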